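\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{Universality of equivariant Schwartz distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
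\maketitle

\begin{abstract}
We determine which spaces, and which one-parameter families of spaces, occur as spaces of equivariant Schwartz distributions on Nash manifolds. The only restrictions are those imposed by functional analysis, and all the possibilities occur for a single algebraic action on $\R^N$. In particular, the sets of exponents for which equivariant distributions exist are exactly the $F_\sigma$ subsets of $\C$, and Bernstein's continuation principle has no general analog over $\R$. The same universality holds for equivariant functionals on the Weil representation.
\end{abstract}

\tableofcontents

\section{Introduction}

Two examples will explain the problem. First, let $\R^\times$ act on $\R$ by dilations. For every $s\in\C$ the distributions that transform by $|\lambda|^s$ form a line, and this line depends holomorphically on $s$. The same is true over a $p$-adic field.

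Next, let $\R$ act on the plane by the shears $(x,\eps)\mapsto(x+a\eps,\eps)$. The line $\eps=0$ consists of fixed points, so every distribution $u(x)\delta(\eps)$ is invariant. On the other hand, $u(x)\delta'(\eps)$ is invariant only if $u'=0$. Thus invariance imposes a differential equation that ties different orbits together. This has no $p$-adic counterpart.

In general, let a Nash group $G$ act on a Nash manifold $M$ and on a Nash bundle $\cE$ over it. Aizenbud and Gourevitch \cite{AG08} defined the space $\Sc(M,\cE)$ of Schwartz sections. One of their aims was to study, by devissage to orbits, the spaces
$$\Sc^*(M,\cE)^{G,\chi}:=\{\xi\in\Sc(M,\cE)^*\mid \xi(g^*f)=\chi(g)\xi(f)\text{ for all }g,f\},$$
where $\chi$ is a character of $G$. Their theory became a basic tool for proving Archimedean versions of $p$-adic theorems, see e.g. \cite{AG09,SZ}.

Over a $p$-adic field these spaces obey general laws, valid for every algebraic action. For example, twist $\chi$ by $|\lambda|^s$, where $\lambda$ is an algebraic character. The set of $s$ for which a non-zero equivariant distribution exists is then countable or has countable complement.\footnote{The equations are polynomial in $q^{\pm s}$, where $q$ is the order of the residue field, and are defined over a countable subfield $k\subset\C$. All numbers transcendental over $k$ are conjugate under $\operatorname{Aut}(\C/k)$.} Moreover, by Bernstein's continuation principle (see \cite{Ban}), if a normalized equivariant distribution exists and is unique for $s$ in a non-empty open set, then it continues meromorphically to $\C$.

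In this paper we find all the laws of this kind that hold over $\R$. It turns out that the phenomenon of the second example destroys every law that does not follow from functional analysis alone.

\subsection{Main results}

Let $\fs$ be the Fr\'echet space of rapidly decreasing sequences, indexed by $\N=\{1,2,\dots\}$. Its dual $\fs^*$ consists of the polynomially bounded sequences. We put $B_m:=\{u\in\fs^*\mid |u_j|\le j^m\text{ for all }j\}$. This set is compact in the topology of coordinatewise convergence.

\begin{definition}
Let $\Omega$ be $\R$ or $\C$, and let $(E_s)_{s\in\Omega}$ be a family of linear subspaces of $\fs^*$. We call it \textbf{closed} if $\{(s,u)\in\Omega\times B_m\mid u\in E_s\}$ is closed for every $m$. For $\Omega=\C$, we call it \textbf{analytic} if there are entire maps $\ell_1,\ell_2,\ldots:\C\to\fs$ such that
\begin{equation}\label{eq:kernel}
E_s=\{u\in\fs^*\mid\langle u,\ell_p(s)\rangle=0\text{ for all }p\}.
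\end{equation}
\end{definition}

For any Nash action, any character $\chi$ and any positive character $\nu$, the spaces $\Sc^*(M,\cE)^{G,\chi\nu^{is}}$ can be identified with an analytic family, whose restriction to $\R$ is closed. This is a formal fact (see proposition \ref{necessary}). Our main result is its converse, with one action serving all families.

\begin{result}\label{R1}
There exist a connected solvable linear algebraic group $\mathbf G$ and an algebraic action of $\mathbf G$ on an affine space $\mathbb A^N$, both defined over $\Q$, algebraic characters $\lambda_1,\lambda_2$ and a character $\chi$ of $G:=\mathbf G(\R)$, and a continuous linear map $\Phi:\Sc^*(\R^N)\to\fs^*$ with the following property. Put
$$\chi_{\alpha,s}:=\chi\,|\lambda_1|^{i\alpha}|\lambda_2|^{is}.$$
Let $(E_s)_{s\in\Omega}$ be any analytic family over $\C$ or any closed family over $\R$. Then there exists $\alpha\in\R$ such that $\Phi$ induces topological isomorphisms
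$$\Sc^*(\R^N)^{G,\chi_{\alpha,s}}\cong E_s\quad\text{for all }s\in\Omega$$
(see subsection \ref{MainProof}).
\end{result}

We call this action the \textbf{universal action}. It yields complete answers to three more concrete questions. Below, ``occurs'' may be read either as ``occurs for some Nash action, bundle and characters $\chi,\nu$'' or as ``occurs for the universal action and some $\alpha$''.

\begin{result}\label{R2}
$ $
\begin{enumerate}
\item[(i)] A locally convex space occurs as a space of equivariant Schwartz distributions if and only if it is isomorphic to a closed subspace of $\fs^*$.
\item[(ii)] A subset of $\C$ occurs as $\{s\mid\Sc^*(M,\cE)^{G,\chi\nu^{is}}\ne0\}$ if and only if it is an $F_\sigma$ set, i.e. a countable union of closed sets.
\item[(iii)] A function $f:\R\to\{0,1,\dots,\infty\}$ occurs as $s\mapsto\dim\Sc^*(M,\cE)^{G,\chi\nu^{is}}$ if and only if $\{f\ge r\}$ is an $F_\sigma$ set for every $r\in\N$.
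\end{enumerate}
(See subsection \ref{Mult}.)
\end{result}

By a theorem of Vogt and Wagner \cite{VW}, the spaces in (i) are the duals of the nuclear Fr\'echet spaces that have the property $(\Omega)$.

\subsection{Continuation in the parameter}

Any closed set $Z\subset\C$ can be obtained in (ii) with multiplicity one on $Z$ (see remark \ref{disc}). Taking $Z$ to be a disc, we get equivariant distributions that exist and are unique on an open set of exponents, and have no meromorphic continuation to $\C$.

Uniqueness for all real $s$ does not help either. Let $f:\R\to\C$ be any continuous function, and let $E_s$ be spanned by $(1,f(s),0,0,\dots)$. For a suitable $\alpha$ we get a unique equivariant distribution $\xi_s$, up to a scalar, for each real $s$. The ratio of its values on two fixed Schwartz functions is $f(s)$.

\subsection{Applications to representation theory}

The same universality appears in the distinction problem for an irreducible representation of a reductive group. Let $\omega^+$ be the space of smooth vectors of the even Weil representation of $\mathrm{Mp}_{2N}(\R)$.

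\begin{result}\label{R3}
There exist a solvable algebraic subgroup of $\mathrm{Sp}_{2N}(\R)$, with preimage $H\subset\mathrm{Mp}_{2N}(\R)$, and characters $\theta_{\alpha,s}=\theta|\lambda_1|^{i\alpha}|\lambda_2|^{is}$ of $H$ such that
$$\Hom_H(\omega^+,\theta_{\alpha,s})\cong\Sc^*(\R^N)^{G,\chi_{\alpha,s}}\quad\text{for all }\alpha,s$$
(see subsection \ref{Weil}).
\end{result}

Most applications require proving that a space of equivariant distributions vanishes. For the universal action we find the exact difficulty of this task.

\begin{result}\label{R4}
The set of integers $e\ge2$ such that $\Sc^*(\R^N)^{G,\chi_{e,0}}=0$ is $\Pi^0_2$-complete. In particular, neither this set nor its complement is recursively enumerable (see subsection \ref{Decid}).
\end{result}

\subsection{Summary}

The proof of result \ref{R1} consists of three reductions.
\begin{enumerate}
\item The Schwartz distribution solutions of a linear differential system with polynomial coefficients are the equivariant distributions of an algebraic action (section \ref{SecAction}). This develops the example of shears.
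\item One differential system with a real parameter $\alpha$ can impose on a sequence an arbitrary set of three-term linear relations. The set is read from the digits of $\alpha$ (section \ref{SecPDE}).
\item Every family in result \ref{R1} can be described by three-term relations (section \ref{SecMain}).
\end{enumerate}
Each reduction introduces auxiliary unknowns. Since we want isomorphisms, these must be uniquely determined by the original ones. In the last two reductions, temperedness of the auxiliary unknowns is what expresses inequalities and infinite linear relations.

\subsection{Remarks}

\begin{remark}
The known general results over $\R$ involve a finiteness condition. Holonomic equivariance equations have finite dimensional spaces of solutions, see \cite{AGM}. Gourevitch, Sahi and Sayag \cite{GSS} construct meromorphic families from holonomic distributions; for the $p$-adic case see also \cite{HS}. Bernstein and Lapid \cite{BL} deduce meromorphic continuation from uniqueness for analytic systems of linear equations that are locally of finite type. By our results, this hypothesis cannot be dropped even for systems that come from algebraic actions. An earlier sign that transversal derivatives can behave badly is Tauchi's example \cite{Tau} of infinite multiplicity with finitely many orbits.
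\end{remark}

\begin{remark}
The idea of substituting commuting Euler operators into a Diophantine polynomial is known from undecidability results for differential equations, see Denef and Lipshitz \cite{DL}. For difference equations see \cite{PSW}. The form of our statements is modeled on Murphy's law for moduli spaces \cite{Vak} and on the characterization of entropies of multidimensional shifts \cite{HM}.
\end{remark}

\begin{remark}
The dimensions of $G$ and $\R^N$ depend on a polynomial provided by Matiyasevich's theorem, and we do not estimate them. We make no claim about special classes of actions, such as actions of reductive groups on affine varieties.
\end{remark}

\section{Preliminaries}

All functions and sections are complex valued, and all duals carry the strong topology. On a vector space we identify distributions with generalized functions by means of the Lebesgue measure.

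\subsection{Sequence spaces}

The topology of $\fs$ is defined by the norms $\|\phi\|_m:=\sum_j j^m|\phi_j|$. The dual norms are $\|u\|_{-m}:=\sup_j j^{-m}|u_j|$, and $B_m$ is the corresponding unit ball. The pairing $B_m\times\fs\to\C$ is continuous.

For $I\subset\Z^n$ we denote by $\fs^*(I)$ the space of polynomially bounded functions on $I$. The Cantor pairing identifies $\fs^*(\N^n)$ with $\fs^*$.

\begin{theorem}\label{openmap}
Let $F$ be a nuclear Fr\'echet space. Any closed subspace $E\subset F^*$ is the strong dual of $F/E^\perp$. A continuous linear bijection between two spaces of this kind is a topological isomorphism.
\end{theorem}
See \cite[Chapters 24--26]{MV}.

\subsection{Schwartz distributions}

Let $e_0,e_1,\dots$ be the Hermite functions on $\R$. They satisfy
\begin{gather*}
(x-\partial_x)e_j=\sqrt{2j+2}\,e_{j+1},\qquad (x+\partial_x)e_j=\sqrt{2j}\,e_{j-1},\\
(x^2-\partial_x^2+1)e_j=(2j+2)e_j.
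\end{gather*}
Expansion in their products gives an isomorphism $\Sc(\R^n)\cong\fs$. We will use the following standard facts.

\begin{lemma}\label{standard}
$ $
\begin{enumerate}
\item[(i)] Let $a\in\C$. The elements $U\in\Sc^*(\R^n\times\R)$ that satisfy $U(x,\lambda y)=|\lambda|^aU(x,y)$ for all $\lambda\in\R^\times$ are the products $u\otimes h_a$, where $u\in\Sc^*(\R^n)$ and $h_a:=|y|^a/\Gamma(\frac{a+1}2)$. We have $\langle h_a,e^{-y^2}\rangle=1$ and $h_{-1}=\delta$.
\item[(ii)] An element of $\Sc^*(\R^n\times\R^m)$ is annihilated by all quadratic forms on $\R^m$ if and only if it has the form $u_0\otimes\delta+\sum_j u_j\otimes\partial_j\delta$ with $u_j\in\Sc^*(\R^n)$.
\item[(iii)] The elements of $\Sc^*(\C^n\times\R)$ annihilated by $|z_1|^2-1,\dots,|z_n|^2-1$ are the series
$$\sum_{k,j}w(k,j)\,z^k\,dz\otimes e_j,\qquad w\in\fs^*(\Z^n\times\Z_{\ge0}),$$
where $dz$ is the normalized Haar measure on $(S^1)^n$.
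\end{enumerate}
\end{lemma}
Part (i) follows from the classification of homogeneous distributions on the line \cite[\S3.2]{Hor}. Parts (ii) and (iii) follow from Hadamard's lemma and the surjectivity of restriction to a closed submanifold \cite[Theorem 4.6.1]{AG08}.

\subsection{Diophantine sets}

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich]\label{DPRM}
Let $W\subset\Z^r$ be recursively enumerable. Then there exist $n\ge r$ and $\Delta\in\Z[k_1,\dots,k_n]$ such that $W$ is the projection of $\{k\in\Z^n\mid\Delta(k)=0\}$ to the first $r$ coordinates.
\end{theorem}
For the proof see \cite{Mat}.

We fix a standard enumeration $A_2,A_3,\dots$ of the recursively enumerable subsets of $\N$. The set $\{(e,k)\mid k\in A_e\}$ is recursively enumerable.

\begin{theorem}\label{Tot}
The set $\{e\mid A_e=\N\}$ is $\Pi^0_2$-complete.
\end{theorem}
For the proof see \cite[Chapter IV]{Soa}.

\section{From differential equations to group actions}\label{SecAction}

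\subsection{Formulation}

Let $P(\sigma)$, $\sigma\in\C^d$, be a matrix of differential operators on $\R^n$ with $r$ columns. Assume that its coefficients are polynomials in $x$ and $\sigma$ over $\Q(i)$. We denote by $\Ker P(\sigma)$ its kernel in $\Sc^*(\R^n)^r$.

\begin{theorem}\label{action}
There exist a connected solvable linear algebraic group $\mathbf G$ acting on some $\mathbb A^N$ over $\Q$, algebraic characters $\lambda_1,\dots,\lambda_d$ and a character $\chi$ of $G=\mathbf G(\R)$, and a continuous linear map $\Psi:\Sc^*(\R^N)\to\Sc^*(\R^n)^r$ such that the following holds. For every $\sigma\in\C^d$, the map $\Psi$ induces a bijection
$$\Sc^*(\R^N)^{G,\chi_\sigma}\to\Ker P(\sigma),\qquad\text{where }\chi_\sigma:=\chi\prod_l|\lambda_l|^{i\sigma_l}.$$
\end{theorem}

The rest of this section is the proof.

\subsection{Normal form of the system}\label{Normal}

\emph{Step 1. Elimination of the parameters.}
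Let $T:=(\R^\times)^d$ act coordinatewise on a new variable $y\in\R^d$. For $\mu\in\Z^d$, we say that a distribution $U$ in $y$ and some other variables has \textbf{type} $\mu$ if
$$U(\cdot,\lambda y)=\prod_l\lambda_l^{\mu_l}|\lambda_l|^{-i\sigma_l}\;U(\cdot,y)\quad\text{for all }\lambda\in T.$$
By lemma \ref{standard}(i), the Schwartz distributions of type $0$ on $\R^n\times\R^d$ are the products $u\otimes h_{-i\sigma_1}\otimes\dots\otimes h_{-i\sigma_d}$. The operator $iy_l\partial_{y_l}$ acts on them by $\sigma_l$. Let $P'$ be obtained from $P$ by substituting $iy_l\partial_{y_l}$ for $\sigma_l$. Then $\Ker P(\sigma)$ is identified with the space of solutions $(U_1,\dots,U_r)$ of $P'$ that have type $0$.

\smallskip
\emph{Step 2. Separation of multiplications from derivations.}
Consider words $w$ in the letters $x_j,y_l,\partial_{x_j},\partial_{y_l}$. Define $\mu(w)\in\Z^d$ by letting $\mu(w)_l$ be the number of letters $y_l$ minus the number of letters $\partial_{y_l}$. Each equation of $P'$ is a linear relation with constant coefficients among the $wU_p$, where $\mu(w)=0$ and the length of $w$ is at most some fixed $l_0$.

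Add one more variable $x_0$, and let $V:=\R^{1+n+d}$ with coordinates $v=(x_0,x,y)$. For every word $w$ of length at most $l_0$ and every $p\le r$, introduce unknowns $U_{w,p},U'_{w,p}\in\Sc^*(V)$ of type $\mu(w)$. Impose the equations
\begin{align*}
\partial_{x_0}U_{w,p}&=0,&U'_{w,p}-x_0U_{w,p}&=0,\\
\partial_{x_0}U'_{\partial_\zeta w,p}-\partial_\zeta U_{w,p}&=0,&U_{\zeta w,p}-\zeta U_{w,p}&=0.
\end{align*}
In the second line, $\zeta$ runs over the coordinates $x_1,\dots,x_n,y_1,\dots,y_d$ and $w$ runs over the words of length less than $l_0$. Impose also the equations of $P'$, with $wU_p$ replaced by $U_{w,p}$.

The first line gives $\partial_{x_0}U'_{w,p}=U_{w,p}$. Hence, by induction on the length of $w$, the solutions are exactly
$$U_{w,p}=1\otimes wU_p,\qquad U'_{w,p}=x_0\otimes wU_p,$$
where $(U_p)$ is a solution of $P'$ of type $0$.

\smallskip
Rename the new unknowns $U_1,\dots,U_m$, and their types $\mu_1,\dots,\mu_m$. We have identified $\Ker P(\sigma)$ with the space of solutions, of these types, of a finite system that does not depend on $\sigma$. Each of its equations has one of the two forms
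\begin{equation}\label{eq:normal}
\sum_jp_j(v)U_j=0,\qquad\sum_jD_jU_j=0,
\end{equation}
where the $p_j$ are polynomials of degree at most $1$ and the $D_j$ are constant vector fields, all defined over $\Q(i)$. In each equation, all the summands have the same type.

\subsection{Construction of the action}

Let $X:=V\times\C^m\times\R\cong\R^N$, with coordinates $(v,\eps,t)$. To an equation of the first form in \eqref{eq:normal} we attach the polynomial $q:=\sum_jp_j(v)\eps_j$. To an equation of the second form we attach the map $L:\C^m\to V\otimes\C$ given by $L(\eps):=\sum_j\eps_jD_j$.

Let $\cQ$ be the real span of the real and imaginary parts of these polynomials $q$, together with all real quadratic forms on $\C^m=\R^{2m}$. Let $\cL\subset\Hom_\R(\C^m,V)$ be the real span of the real and imaginary parts of these maps $L$. The transformations
$$(v,\eps,t)\mapsto\bigl(v+L(\eps),\ \eps,\ t+q(v,\eps)\bigr),\qquad L\in\cL,\ q\in\cQ,$$
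form a unipotent group $G_u$. Indeed, $q(v+L(\eps),\eps)-q(v,\eps)$ is a quadratic form in $\eps$, and so lies in $\cQ$.

Let $(\lambda,c,b)\in T\times\C^\times\times\R^\times$ act on $X$ by
$$(x_0,x,y,\eps,t)\mapsto\bigl(x_0,\ x,\ \lambda y,\ (c\lambda^{\mu_j}\eps_j)_j,\ bt\bigr).$$
The summands of each equation have the same type, so this action multiplies each polynomial $\sum p_j\eps_j$ and each vector field $\sum\eps_jD_j$ by a scalar. Hence it normalizes $G_u$. We define
$$G:=(T\times\C^\times\times\R^\times)\ltimes G_u,\qquad\chi_\sigma(\lambda,c,b):=c\prod_l|\lambda_l|^{-1+i\sigma_l},\qquad\chi_\sigma|_{G_u}:=1.$$
We regard $\C^\times$ as the group of real points of $\operatorname{Res}_{\Q(i)/\Q}\mathbb G_m$. Then $G$ is the group of real points of a connected solvable group over $\Q$, and the action is defined over $\Q$.

\subsection{Computation of the equivariant distributions}\label{Compute}

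Let $\xi\in\Sc^*(X)$. By lemma \ref{standard}(i), $\xi$ is invariant under the dilations of $t$ if and only if $\xi=\eta\otimes\delta(t)$ with $\eta\in\Sc^*(V\times\C^m)$. Such a $\xi$ is invariant under the flow of $q\partial_t$ if and only if $q\eta=0$. Thus $\Sc^*(X)^{G,\chi_\sigma}$ is identified with the space of $\eta$ such that
\begin{enumerate}
\item[(a)] $q\eta=0$ for all $q\in\cQ$;
\item[(b)] $\eta$ is invariant under $(v,\eps)\mapsto(v+L(\eps),\eps)$ for all $L\in\cL$;
\item[(c)] $\eta$ is $(T\times\C^\times,\chi_\sigma)$-equivariant.
\end{enumerate}

The space $\cQ$ contains all quadratic forms in $\eps$. By lemma \ref{standard}(ii), condition (a) implies that $\eta(f)$ is a sum of distributions on $V$ applied to the restrictions of $f$, $\partial f/\partial\eps_j$ and $\partial f/\partial\bar\eps_j$ to $\eps=0$. Under $c\in\C^\times$ these three kinds of terms are multiplied by $1$, $c$ and $\bar c$. Therefore, by (c),
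\begin{equation}\label{eq:eta}
\eta(f)=\sum_j\Bigl\langle U_j,\frac{\partial f}{\partial\eps_j}(\cdot,0)\Bigr\rangle
\end{equation}
with uniquely determined $U_j\in\Sc^*(V)$.

It remains to see what (a), (b) and (c) mean for a distribution of the form \eqref{eq:eta}. Such a distribution is $\C^\times$-equivariant, and is annihilated by every $\bar\eps_j$ and by all quadratic forms in $\eps$. Further,
$$\eta\Bigl(\sum_jp_j\eps_jf\Bigr)=\Bigl\langle\sum_jp_jU_j,f(\cdot,0)\Bigr\rangle,\qquad
\eta\Bigl(\sum_j\eps_jD_jf\Bigr)=-\Bigl\langle\sum_jD_jU_j,f(\cdot,0)\Bigr\rangle,$$
while the complex conjugate operators give zero. So (a) and (b) are equivalent to the equations \eqref{eq:normal}. Finally, pulling $f$ back by $\lambda\in T$ has the effect of replacing $U_j$ by
$$\lambda^{\mu_j}\prod_l|\lambda_l|^{-1}\;U_j(x_0,x,\lambda^{-1}y).$$
Hence $\eta$ is $T$-equivariant if and only if every $U_j$ has type $\mu_j$.

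Together with subsection \ref{Normal}, this gives a bijection $\Sc^*(X)^{G,\chi_\sigma}\to\Ker P(\sigma)$. Let $j(p)$ be the index of the unknown $U_{\emptyset,p}$. The bijection is induced by
$$\langle\Psi(\xi)_p,\phi\rangle:=\pi^{-1/2}\,\xi\bigl(\phi(x)\,\eps_{j(p)}\,e^{-x_0^2-|y|^2-|\eps|^2-t^2}\bigr).$$
This map is continuous and does not depend on $\sigma$. Theorem \ref{action} is proved. \qed

\section{From linear relations to differential equations}\label{SecPDE}

\subsection{Elementary relations and rules}

\begin{definition}
An \textbf{elementary relation} on a function $u:\Z\to\C$ is an equation
\begin{equation}\label{eq:elem}
c_1u(k_1)+c_2u(k_2)+(c_3+c_4s)u(k_3)=0,
\end{equation}
where $k_1,k_2,k_3\in\Z$ and $c_1,\dots,c_4\in\Z[i]$. For a set $R$ of elementary relations and $s\in\C$, we denote by $\Sol_s(R)$ the space of $u\in\fs^*(\Z)$ that satisfy all of them.
\end{definition}

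\begin{definition}
A \textbf{rule} is a triple $(\rho,a,b)$, where $\rho$ is an elementary relation and $a,b\in\Z$. It is \textbf{active} at $\alpha\in\R$ if $|a\alpha-b|<1$. For a set $W$ of rules, we denote by $W(\alpha)$ the set of relations that appear in those rules of $W$ that are active at $\alpha$.
\end{definition}

We view a rule as a point $k\in\Z^{13}$. Its first three coordinates are the $k_1,k_2,k_3$ of \eqref{eq:elem}, and
$$c_p=c_p(k):=k_{2p+2}+ik_{2p+3},\qquad a=k_{12},\qquad b=k_{13}.$$

\begin{theorem}\label{system}
Let $W$ be a recursively enumerable set of rules. Then there exist a matrix $P(\alpha,s)$ of differential operators on some $\R^{n'}$, with coefficients polynomial over $\Q(i)$ in the coordinates and in $\alpha,s$, and a continuous linear map $\Sc^*(\R^{n'})^6\to\fs^*(\Z)$ that induces a bijection
$$\Ker P(\alpha,s)\to\Sol_s(W(\alpha))\quad\text{for all }\alpha\in\R,\ s\in\C.$$
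\end{theorem}

\subsection{Inequalities as solvability conditions}

The proof rests on the following lemma. Put
$$\Lambda(\tau):=\tfrac12\bigl(\tau\,(x^2-\partial_x^2+1)-(x-\partial_x)^2\bigr).$$

\begin{lemma}\label{gadget}
Let $\tau,c\in\C$. The equation $\Lambda(\tau)w=c\,e_0$ has a solution $w\in\Sc^*(\R)$ if and only if $c=0$ or $|\tau|\ge1$. The solution is unique, and its Hermite coefficients satisfy $|w_j|\le|c|$.
\end{lemma}

\begin{proof}
In terms of Hermite coefficients the equation reads
$$\tau(j+1)w_j-\sqrt{j(j-1)}\,w_{j-2}=c\,\delta_{j,0},\qquad j\ge0.$$
If $\tau=0$, this means that $c=0$ and $w=0$. If $\tau\ne0$, there is exactly one formal solution. Its odd coefficients vanish, and
$$w_{2l}=c\,\tau^{-l-1}\gamma_l,\qquad\gamma_l:=\prod_{p=1}^l\frac{\sqrt{2p(2p-1)}}{2p+1}.$$
The $p$-th factor lies between $\frac{2p-1}{2p+1}$ and $1$, so $\frac1{2l+1}\le\gamma_l\le1$. Thus the coefficients are bounded by $|c|$ if $|\tau|\ge1$, and they grow exponentially if $|\tau|<1$ and $c\ne0$.
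\end{proof}

\subsection{Proof of theorem \ref{system}}

Choose $n\ge13$ and $\Delta$ for $W$ by theorem \ref{DPRM}. We work on $\C^n\times\R$, with coordinates $(z,x)$. Let $K=(K_1,\dots,K_n)$, where $K_l:=z_l\partial_{z_l}-\bar z_l\partial_{\bar z_l}$. These operators commute with each other and with $x$ and $\partial_x$. Define the polynomial
$$\tau_\alpha(k):=\Delta(k)^2+(k_{12}\alpha-k_{13})^2.$$
The system $P(\alpha,s)$ has six unknowns $u_1,u_2,u_3,w_1,w_2,w_3$ and the following equations:
\begin{align}
&(|z_l|^2-1)u_p=(|z_l|^2-1)w_p=0\quad\text{for all }l,p,\label{e1}\\
&(x+\partial_x)u_p=0\quad\text{for all }p,\qquad(z_l-1)u_p=0\quad\text{for }l\ne p,\label{e2}\\
&\Lambda(K_1-K_p)\,w_p=u_1-u_p\quad\text{for }p=2,3,\label{e3}\\
&\Lambda(\tau_\alpha(K))\,w_1=c_1(K)u_1+c_2(K)u_2+\bigl(c_3(K)+s\,c_4(K)\bigr)u_3.\label{e4}
\end{align}

By lemma \ref{standard}(iii), equations \eqref{e1} allow us to regard the unknowns as elements of $\fs^*(\Z^n\times\Z_{\ge0})$. Then $K_l$ is multiplication by $k_l$, and $z_l$ is the shift in $k_l$. Equations \eqref{e2} say that $u_p(k,j)$ vanishes for $j>0$ and that $u_p(k,0)$ depends only on $k_p$. We write $u_p(k,0)=u_p(k_p)$, with $u_p\in\fs^*(\Z)$.

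Each of the remaining equations has the form $\Lambda(\tau(k))\,w(k,\cdot)=c(k)\,e_0$, with $c\in\fs^*(\Z^n)$. Apply lemma \ref{gadget} for every $k$. We see that a polynomially bounded solution $w$ exists if and only if
$$c(k)=0\quad\text{whenever}\quad|\tau(k)|<1,$$
and that it is unique. For the existence we use the uniform bound $|w(k,j)|\le|c(k)|$.

For \eqref{e3}, this condition says that $u_1(k_1)=u_p(k_p)$ whenever $k_1=k_p$. Thus $u_1,u_2,u_3$ are given by one sequence $u$. Since $\alpha$ is real and $\Delta(k)$ is an integer, we have $|\tau_\alpha(k)|<1$ if and only if $\Delta(k)=0$ and $|k_{12}\alpha-k_{13}|<1$. So for \eqref{e4} the condition says that $u$ satisfies all the relations in $W(\alpha)$.

We have obtained the required bijection. Let $\beta$ be a smooth function with compact support in $(\C^\times)^n$ that equals $1$ near $(S^1)^n$. Then
$$u(k)=\bigl\langle u_1,\ \beta(z)\,(z_1/|z_1|)^{-k}e_0(x)\bigr\rangle,\qquad k\in\Z.$$
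Every seminorm of these test functions grows polynomially in $k$. Hence the formula defines a continuous map to $\fs^*(\Z)$, which does not depend on $\alpha$ and $s$. \qed

\subsection{A universal set of rules}

\begin{proposition}\label{rules}
There exists a recursively enumerable set $W$ of rules such that
\begin{enumerate}
\item[(i)] every set of elementary relations equals $W(\alpha)$ for some $\alpha\in\R$;
\item[(ii)] for an integer $e\ge2$, the set $W(e)$ consists of the relations $u(k)=0$ with $k\le0$ or $k\in A_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_1,\rho_2,\dots$ be a computable list of all elementary relations. Let $W$ consist of the rules
$$(\rho_m,\ 2\cdot4^m,\ 8p+5),\qquad m\in\N,\quad0\le p<4^{m-1},$$
and the rules
$$(u(k)=0,\ 1,\ e),\qquad e\ge2,\quad k\le0\text{ or }k\in A_e.$$
A rule of the first kind is active when $4p+2<4^m\alpha<4p+3$, which forces $0<\alpha<1$. A rule of the second kind is active when $|\alpha-e|<1$. This proves (ii).

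Given a set $R$ of elementary relations, put $\alpha:=\sum_md_m4^{-m}$, where $d_m=2$ if $\rho_m\in R$ and $d_m=1$ otherwise. No rule of the second kind is active at $\alpha$. For every $m$ we have $4^m\alpha=4p+d_m+\vartheta$, where $p$ is an integer, $0\le p<4^{m-1}$ and $\frac13\le\vartheta\le\frac23$. Hence $\rho_m\in W(\alpha)$ if and only if $d_m=2$.
\end{proof}

\section{The universal action}\label{SecMain}

\subsection{Necessary conditions}

\begin{proposition}\label{necessary}
Let a Nash group $G$ act on a Nash manifold $M$ and on a Nash bundle $\cE$ over it. Let $\chi$ be a character and $\nu$ a positive character of $G$. Then there is a closed embedding $\Sc^*(M,\cE)\to\fs^*$ that maps the spaces $\Sc^*(M,\cE)^{G,\chi\nu^{is}}$ onto an analytic family. Every analytic family is closed, and so is its restriction to $\R$.
\end{proposition}

\begin{proof}
By its definition in \cite[\S5.1]{AG08}, $\Sc(M,\cE)$ is a quotient of a finite sum of Schwartz spaces of affine Nash manifolds. Each of these is a quotient of some $\Sc(\R^n)$, by \cite[Theorem 4.6.1]{AG08}. So there is a continuous surjection $\pi:\fs\to\Sc(M,\cE)$, and $\pi^*$ is a closed embedding by theorem \ref{openmap}.

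The image of $\Sc^*(M,\cE)^{G,\chi\nu^{is}}$ is the annihilator of the values at $s$ of the entire maps
$$s\mapsto\phi'-\chi(g)\nu(g)^{is}\phi,\qquad\text{where }\pi(\phi')=g^*\pi(\phi).$$
Note that these include the constant maps with values in $\Ker\pi$. The space of entire maps $\C\to\fs$ is separable and metrizable, so countably many of them suffice.

The last assertion follows from the continuity of the pairing $B_m\times\fs\to\C$.
\end{proof}

\subsection{Description of families by elementary relations}

\begin{theorem}\label{program}
Let $(E_s)_{s\in\Omega}$ be an analytic family over $\C$ or a closed family over $\R$. Then there exists a set $R$ of elementary relations such that, for every $s\in\Omega$, the restriction $u\mapsto u|_\N$ is a bijection $\Sol_s(R)\to E_s$.
\end{theorem}

For closed families we need the following lemma, which is proved in the appendix.

\begin{lemma}\label{selection}
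Every closed family over $\R$ has the form \eqref{eq:kernel} for some continuous maps $\ell_1,\ell_2,\ldots:\R\to\fs$.
\end{lemma}

\begin{proof}[Proof of the theorem]
In both cases the family has the form \eqref{eq:kernel}. Repeating the terms of the sequence $\ell_1,\ell_2,\dots$, we may assume that each of them appears infinitely often.

\smallskip
\emph{Step 1. Approximation.}
Let $\mathcal P$ be the set of finitely supported sequences with entries in $\Q(i)[s]$. For each $m$ choose $f_m\in\mathcal P$ such that
\begin{equation}\label{eq:approx}
\|f_m(s)-\ell_m(s)\|_m\le2^{-m}\quad\text{for }s\in\Omega,\ |s|\le m.
\end{equation}
To find it, note that $\|\ell_m(s)\|_{m+1}$ is bounded for these $s$. So we can discard all but finitely many coordinates of $\ell_m$ with a uniformly small error. We approximate the remaining ones by Taylor polynomials if $\Omega=\C$, and by the Weierstrass theorem if $\Omega=\R$. Then we move the coefficients into $\Q(i)$.

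By Horner's scheme there is a chain $0=g_{m,0},g_{m,1},\dots,g_{m,r_m}=f_m$ in $\mathcal P$ in which every step has one of the forms
$$g_{m,p+1}=g_{m,p}+c\,\delta_j\qquad\text{or}\qquad g_{m,p+1}=s\,g_{m,p}.$$
Here $c\in\Q(i)$, and $\delta_j$ is the $j$-th basis sequence. Choose a rational number $\kappa_m>0$ such that $\kappa_m\|g_{m,p}(s)\|_m\le1$ for all $p$ and all $|s|\le m$.

\smallskip
\emph{Step 2. The relations.}
Assign distinct odd negative integers $n(m,p)$ to the pairs $(m,p)$. Let $R$ consist of the following relations:
\begin{itemize}
\item $u(n(m,0))=0$;
\item $u(n(m,p+1))=u(n(m,p))+\kappa_mc\,u(j)$ or $u(n(m,p+1))=s\,u(n(m,p))$, according to the form of the corresponding step of the chain;
\item $u(-2m)=2^m\kappa_m^{-1}u(n(m,r_m))$;
\item $u(k)=0$ for all the remaining $k\le0$.
\end{itemize}
They become elementary after clearing denominators. For a given $s$, every $u\in\fs^*$ has exactly one extension to a function on $\Z$ that satisfies $R$. It is given by
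$$u(n(m,p))=\kappa_m\langle u,g_{m,p}(s)\rangle,\qquad u(-2m)=2^m\langle u,f_m(s)\rangle.$$

\smallskip
\emph{Step 3. Growth of the extension.}
We have to show that this extension is polynomially bounded if and only if $u\in E_s$. Choose $m_0\ge|s|$ such that $C:=\|u\|_{-m_0}$ is finite. By the choice of $\kappa_m$ and by \eqref{eq:approx}, for $m\ge m_0$ we have
$$|u(n(m,p))|\le C,\qquad\bigl|u(-2m)-2^m\langle u,\ell_m(s)\rangle\bigr|\le C.$$
Only finitely many indices come from $m<m_0$. So if $u\in E_s$, the extension is bounded on the non-positive integers. If $u\notin E_s$, then $\langle u,\ell_m(s)\rangle$ takes the same non-zero value for infinitely many $m$, and $u(-2m)$ grows exponentially along these $m$.
\end{proof}

\subsection{Proof of result \ref{R1}}\label{MainProof}

Take the set $W$ of proposition \ref{rules}. Let $P(\alpha,s)$ be the system attached to it by theorem \ref{system}. Apply theorem \ref{action} to $P$, with $d=2$ and $\sigma=(\alpha,s)$. We obtain an action of $G$ on $\R^N$ and a continuous linear map $\Sc^*(\R^N)\to\fs^*(\Z)$ that induces bijections
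\begin{equation}\label{eq:universal}
\Sc^*(\R^N)^{G,\chi_{\alpha,s}}\to\Sol_s(W(\alpha)),\qquad\alpha\in\R,\ s\in\C.
\end{equation}
Let $\Phi$ be its composition with the restriction to $\N$.

Given a family $(E_s)$, choose $R$ by theorem \ref{program}, and then choose $\alpha$ with $W(\alpha)=R$. The map $\Phi$ induces a continuous bijection $\Sc^*(\R^N)^{G,\chi_{\alpha,s}}\to E_s$ for every $s\in\Omega$. By theorem \ref{openmap}, it is a topological isomorphism. \qed

\subsection{Spaces, exponents and multiplicities}\label{Mult}

We now prove result \ref{R2}. By proposition \ref{necessary} and result \ref{R1}, it is a statement about analytic and closed families. Part (i) follows by taking constant families. The necessity of the conditions in (ii) and (iii) follows from the next lemma.

\begin{lemma}
For a closed family and $r\in\N$, the set $\{s\mid\dim E_s\ge r\}$ is $F_\sigma$.
\end{lemma}

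\begin{proof}
Fix $m,l,j_1,\dots,j_r\in\N$. The set of $(s,u^1,\dots,u^r)\in\Omega\times B_m^r$ such that all $u^a$ lie in $E_s$ and $|\det(u^a_{j_b})|\ge1/l$ is closed. Its projection to $\Omega$ is closed because $B_m$ is compact. The set in the lemma is the union of these projections.
\end{proof}

The two lemmas below prove the sufficiency.

\begin{lemma}
For every $F_\sigma$ set $\Sigma\subset\C$ there is an analytic family such that $E_s\ne0$ exactly for $s\in\Sigma$.
\end{lemma}

\begin{proof}
Write $\Sigma=\bigcup_jZ_j$ with $Z_j$ closed. Write $\C\setminus Z_j=\bigcup_m\{s\mid|\tau_{j,m}(s)|<1\}$, where the $\tau_{j,m}$ are polynomials of degree at most $1$. Define $E_s\subset\fs^*(\N^3)\cong\fs^*$ by the equations
$$u(j,m,1)=u(j,1,1),\qquad\tau_{j,m}(s)\,u(j,m,l+1)=u(j,m,l).$$
The equations for different $j$ are independent, so fix $j$. If $u(j,1,1)=0$, then all the $u(j,m,l)$ vanish, whether or not $\tau_{j,m}(s)=0$. Otherwise all the $\tau_{j,m}(s)$ are non-zero and $u(j,m,l)=u(j,1,1)\,\tau_{j,m}(s)^{1-l}$. This is bounded if $s\in Z_j$, and it grows exponentially in $l$ for some $m$ if $s\notin Z_j$.
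\end{proof}

\begin{remark}\label{disc}
If $Z_1=Z$ and the other $Z_j$ are empty, then $\dim E_s$ is $1$ on $Z$ and $0$ outside $Z$.
\end{remark}

\begin{lemma}
Let $f:\R\to\{0,1,\dots,\infty\}$ be such that all the sets $\{f\ge r\}$, $r\in\N$, are $F_\sigma$. Then there is a closed family over $\R$ with $\dim E_s=f(s)$.
\end{lemma}

\begin{proof}
Fix $r$, and write $\{f\ge r\}$ as an increasing union of closed sets $Z_j$. For each $j$ choose a sequence of continuous functions $\R\to[0,1]$ that vanish on $Z_j$, such that at every point outside $Z_j$ only finitely many of them are non-zero and at least one equals $1$. Arrange the functions chosen for all $j$ in one sequence $g_{r,1},g_{r,2},\dots$. If $f(s)\ge r$, then only finitely many of the $g_{r,l}(s)$ are non-zero. If $f(s)<r$, then infinitely many of them equal $1$.

The equations $u(r,l+1)=2^lg_{r,l}(s)\,u(r,1)$ define a closed family in $\fs^*(\N^2)\cong\fs^*$. For fixed $r$, their polynomially bounded solutions form a line if $f(s)\ge r$, and vanish otherwise.
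\end{proof}

\subsection{The Weil representation}\label{Weil}

We now prove result \ref{R3}, in the notation of section \ref{SecAction}. Let $Y:=V\times\C^m\times\R\cong\R^N$, with coordinates $(v,\eps,z)$. An element $q\in\cQ$ is the sum of a quadratic form and a linear form. Let $\hat q$ be the quadratic form on $Y$ obtained by multiplying the linear part by $z$. Let $G_1:=(T\times\C^\times)\ltimes\cL$. It acts linearly on $Y$, fixes the coordinate $z$, and preserves the space of the forms $\hat q$. Hence the operators
$$f\mapsto e^{i(\hat q+az^2)}\cdot(f\circ g),\qquad q\in\cQ,\ a\in\R,\ g\in G_1,$$
on $\Sc(Y)$ form a solvable group $H_0$, and $e^{ia}\chi_{\alpha,s}(g)$ is a character of $H_0$.

In the Schr\"odinger model of the Weil representation $\omega$, the Siegel parabolic subgroup acts, up to scalars, by linear changes of variables and by multiplications by imaginary Gaussians. The representation $\omega^+$ is the space of even Schwartz functions (see \cite[Chapter 4]{Fol}). So $H_0$ corresponds to an algebraic subgroup of the Siegel parabolic subgroup. Let $H$ be its preimage in $\mathrm{Mp}_{2N}(\R)$.

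The group $H_0$ contains no non-trivial scalars. Hence for $h\in H$ there is a unique decomposition $\omega(h)=\gamma(h)h_0$ with $h_0\in H_0$ and $\gamma(h)\in\C^\times$, and $\gamma$ is a character. If $h_0$ is given by $(q,a,g)$, we put
$$\theta_{\alpha,s}(h):=\gamma(h)\,e^{ia}\chi_{\alpha,s}(g).$$

A continuous functional on $\omega^+$ is an even Schwartz distribution on $Y$. Equivariance under the operators $e^{iaz^2}$ means that it is annihilated by $z^2-1$. Equivalently, it is the sum of $\eta\otimes\delta(z-1)$ and its reflection in the origin, for a unique $\eta\in\Sc^*(V\times\C^m)$. Equivariance under the operators $e^{i\hat q}$ is then condition (a) of subsection \ref{Compute}. Equivariance under $G_1$ amounts to conditions (b) and (c). These three conditions describe $\Sc^*(\R^N)^{G,\chi_{\alpha,s}}$. \qed

\subsection{The vanishing problem}\label{Decid}

Let $e\ge2$ be an integer. By \eqref{eq:universal} and proposition \ref{rules}(ii), the space $\Sc^*(\R^N)^{G,\chi_{e,0}}$ is isomorphic to the space of $u\in\fs^*$ that vanish on $A_e$. It is zero if and only if $A_e=\N$. Thus result \ref{R4} follows from theorem \ref{Tot}. \qed

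\appendix
\section{Appendix}

\subsection{Continuous equations for closed families}

Here we prove lemma \ref{selection}. We use Michael's selection theorem in the following form.

\begin{theorem}\label{Michael}
Let $S$ be a metrizable space and $F$ a Fr\'echet space. For each $s\in S$ let $C_s\subset F$ be a non-empty closed convex set. Suppose that $\{s\mid C_s\cap O\ne\emptyset\}$ is open for every open $O\subset F$. Then there is a continuous map $\ell:S\to F$ with $\ell(s)\in C_s$ for all $s$.
\end{theorem}
For the proof see \cite{Mic}.

\begin{proof}[Proof of lemma \ref{selection}]
Each $E_s\cap B_m$ is weak-$*$ closed. By the Krein--\v Smulian theorem for Fr\'echet spaces, $E_s$ is weak-$*$ closed, and so it is the annihilator of $E_s^\perp\subset\fs$. By the Hahn--Banach theorem, for $\phi\in\fs$ we have
$$\inf_{\psi\in E_s^\perp}\|\phi-\psi\|_m=\max_{u\in E_s\cap B_m}|\langle u,\phi\rangle|.$$
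The right hand side is upper semicontinuous in $s$, because the family is closed and $B_m$ is compact. It follows that $S_O:=\{s\mid E_s^\perp\cap O\ne\emptyset\}$ is open for every open $O\subset\fs$.

Let $O$ run over a countable base of convex open subsets of $\fs$. Theorem \ref{Michael} applies to the sets $\overline{E_s^\perp\cap O}$, $s\in S_O$. It gives a continuous map $\ell_O:S_O\to\overline O$ with $\ell_O(s)\in E_s^\perp$. Multiply $\ell_O$ by the members of a countable partition of unity on $S_O$ with compact supports, and extend by zero. In this way we get countably many continuous maps $\R\to\fs$ whose values at $s$ annihilate $E_s$.

Now let $u\notin E_s$. Then $\langle u,\psi\rangle\ne0$ for some $\psi\in E_s^\perp$. Choose $O\ni\psi$ in our base such that $u$ has no zeros on $\overline O$. Then $\langle u,\ell_O(s)\rangle\ne0$, so one of our maps does not annihilate $u$ at $s$.
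\end{proof}

\begin{thebibliography}{AGM}

\bibitem[AG08]{AG08} A. Aizenbud, D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008), arXiv:0704.2891.

\bibitem[AG09]{AG09} A. Aizenbud, D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, with an appendix joint with E. Sayag, Duke Math. J. 149 (2009).

\bibitem[AGM]{AGM} A. Aizenbud, D. Gourevitch, A. Minchenko, \emph{Holonomicity of relative characters and applications to multiplicity bounds for spherical pairs}, Selecta Math. 22 (2016).

\bibitem[Ban]{Ban} W. Banks, \emph{A corollary to Bernstein's theorem and Whittaker functionals on the metaplectic group}, Math. Res. Lett. 5 (1998).

\bibitem[BL]{BL} J. Bernstein, E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, arXiv:1911.02342.

\bibitem[DL]{DL} J. Denef, L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984).

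\bibitem[Fol]{Fol} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem[GSS]{GSS} D. Gourevitch, S. Sahi, E. Sayag, \emph{Analytic continuation of equivariant distributions}, arXiv:1608.03442.

\bibitem[HM]{HM} M. Hochman, T. Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. 171 (2010).

\bibitem[HS]{HS} J. Hong, B. Sun, \emph{Generalized semi-invariant distributions on $p$-adic spaces}, arXiv:1506.02766.

\bibitem[H\"or]{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[Mat]{Mat} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[MV]{MV} R. Meise, D. Vogt, \emph{Introduction to functional analysis}, Oxford University Press, 1997.

\bibitem[Mic]{Mic} E. Michael, \emph{A selection theorem}, Proc. Amer. Math. Soc. 17 (1966).

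\bibitem[PSW]{PSW} G. Pogudin, T. Scanlon, M. Wibmer, \emph{Solving difference equations in sequences: universality and undecidability}, arXiv:1909.03239.

\bibitem[Soa]{Soa} R. Soare, \emph{Recursively enumerable sets and degrees}, Springer, 1987.

\bibitem[SZ]{SZ} B. Sun, C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012).

\bibitem[Tau]{Tau} T. Tauchi, \emph{Dimension of the space of intertwining operators from degenerate principal series representations}, Selecta Math. 24 (2018).

\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\bibitem[VW]{VW} D. Vogt, M. J. Wagner, \emph{Charakterisierung der Quotientenr\"aume von $s$ und eine Vermutung von Martineau}, Studia Math. 67 (1980).

\end{thebibliography}
\end{document}
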